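\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Bubble measures for generalized SLE$_\kappa(\rho)$ processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhan constructed rooted SLE$_\kappa(\rho)$ bubble measures for $\rho>-2$. We construct them for every $\kappa>0$ and $-2-\frac\kappa2<\rho<-2$, which is the rest of the range in which one-sided SLE$_\kappa(\rho)$ is defined. We also treat the side-swapping processes, including $\rho=-2$. For these, a bubble measure exists if and only if an explicit exponent $\alpha$ is less than $\frac8\kappa-1$, which is always the case for $\kappa\le4$. Whenever the measure exists, it is characterized by its domain Markov property, is conformally covariant with exponent $\alpha$, and is the weak limit of rescaled chordal laws with merging endpoints.
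\end{abstract}

\tableofcontents

\section{Introduction}
The Schramm-Loewner evolution SLE$_\kappa$ \cite{Sch} joins two distinct boundary points of a simply connected domain, and its law is determined by conformal invariance and the domain Markov property (DMP). If the two points coincide, the natural object is a measure, usually infinite, on loops pinned at a boundary point. Such bubble measures appear in the work of Sheffield and Werner on conformal loop ensembles (CLE) \cite{SW}, and were constructed for $\kappa<8$ in \cite{Zloop}.

Zhan \cite{Z} extended the construction to SLE$_\kappa(\rho)$ with $\rho>-2$. His measure satisfies the DMP and is essentially determined by it. It is the rescaled limit of SLE$_\kappa(\rho)$ from $r$ to $-r$ with force point $r^+$, and it is conformally covariant with exponent $\frac1\kappa(\rho+2)(\rho+4-\frac\kappa2)^+$. These measures have since been related to conformal welding \cite{Wu} and to boundary-touching CLE loops \cite{Cai}, always with $\rho>-2$.

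SLE$_\kappa(\rho)$ is defined on a larger set of parameters \cite{She}. With a principal value correction one can take any $\rho>-2-\frac\kappa2$ other than $-2$. This gives the light cone processes of \cite{MS} and the loops-on-trunk processes of \cite{MSW}. If $\rho<\frac\kappa2-2$, one can also let the force point choose a side after each collision with the tip, the right side having probability $p$. For $p=\frac12$ this allows $\rho=-2$, with an additional drift parameter $\lambda$. The explorations of CLE$_\kappa$, $\kappa\le 4$, belong to this larger family.

We determine which of these processes have a bubble measure (Theorem \ref{main}). Every one-sided process with $-2-\frac\kappa2<\rho<-2$ has one, and its exponent is
\begin{equation}\label{one-sided}
\alpha=\begin{cases}\frac1\kappa(\rho+4)(\rho+2+\frac\kappa2),&\rho\ge\frac\kappa2-4,\\[2pt] \frac\kappa2-1,&\rho\le\frac\kappa2-4.\end{cases}
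\end{equation}
This is not the analytic continuation of the exponent for $\rho>-2$. In general, put
\begin{equation}\label{alpha}
c=\frac{2(\rho+2)}\kappa,\qquad q=c+\frac4\kappa-1,\qquad \alpha(x)=\frac\kappa4(x+q^+)(x+c+q^-),
\end{equation}
where $q^\pm=\max(\pm q,0)$. The exponent is $\alpha=\alpha(x_*)$, where $x_*$ is the root in $I:=(c^-,1-c)$ of
\begin{equation}\label{root}
p\sin\pi x=(1-p)\sin\pi(x+c)\quad(\rho\ne-2),\qquad\quad \cot\pi x=\frac{\kappa\lambda}{2\pi}\quad(\rho=-2).
\end{equation}
For $p=1$ and $\rho<-2$ the root is $1$, which gives (\ref{one-sided}). Zhan's exponent is $\alpha(0)$. For $0<p<1$ we prove that a bubble measure exists exactly when $\alpha<\frac8\kappa-1$. In all cases of existence we prove uniqueness, conformal covariance and weak convergence, and we obtain the boundary Green's function of the chordal process (Corollary \ref{green}).

The construction in \cite{Z} uses as a clock the distance between the images of the force point and the target. For our processes this distance is not monotone, and the force point leaves the real line. We instead cut the process into cycles that end when the force point meets the tip. The scales of successive cycles form a multiplicative random walk, and $\alpha$ is its Cram\'er exponent. Tilting by this exponent and starting from the stationary overshoot is a classical device; see \cite{Gol,Riv,BS}. The projective limit over scales, and the comparison of curves through conformal maps close to the identity, follow \cite{Z}.

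Continuity of the trace is not needed, because we construct bubbles as Loewner chains. When the chordal process is generated by a continuous transient curve, the bubbles are continuous loops and the convergence is uniform. This applies in the light cone regime by \cite[Theorem 1.1]{MS}, and to the loops-on-trunk processes of \cite{MSW}. We do not extend the Minkowski content decomposition or the unrooted measures of \cite{Z}.

Section \ref{prelim} sets up the chains and analyzes the random walk. Section \ref{bubbles} states and proves the theorem.

\section{Preliminary}\label{prelim}
\subsection{Generalized SLE$_\kappa(\rho)$ processes}
Let $\kappa>0$ and $h=\frac8\kappa-1$. Throughout, we are in one of the following cases:
\begin{itemize}
\item[(P1)] $p=1$ and $-1<c<0$;
\item[(P2)] $0<p<1$ and $0<|c|<1$;
\item[(P3)] $p=\frac12$, $c=0$ and $\lambda\in\R$.
\end{itemize}
We recall the definition from \cite[Section 3]{She}. Let $Y$ be $\sqrt\kappa$ times a Bessel process of dimension $1+c$ whose excursions carry independent signs, positive with probability $p$. There is a standard Brownian motion $B$ with $d(Y^2)=2\sqrt\kappa\,Y dB+\kappa(1+c)dt$. The principal value of $\int 2\,dt/Y$, with a drift in case (P3), is given by
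\begin{align}
V_t-V_0&=\tfrac2{\rho+2}\,(Y_t-Y_0-\sqrt\kappa B_t), &&c\neq0,\label{V1}\\
V_t-V_0&=\tfrac4\kappa\Big(Y_t\log|Y_t|-Y_0\log|Y_0|-\int_0^t(1+\log|Y|)\,dY\Big)+\lambda L_t, &&c=0.\label{V2}
\end{align}
In (\ref{V2}), $Y=Y_0+\sqrt\kappa B$, and $L$ is the local time for which $|Y|-L$ is a martingale. Put $W=V-Y$. SLE$_\kappa(\rho)$ is the chordal Loewner chain $(g_t,K_t)$ driven by $W$, with force point process $V$.

The pair $(W,V)$ is continuous and strong Markov, and it respects translations and Brownian scaling. The process $Y$ hits $0$ almost surely. While $Y\neq0$,
\[dY=\sqrt\kappa\,dB+(\rho+2)\,dt/Y,\qquad dV=2\,dt/Y.\]
If $p<1$, then $|Y|^{1-c}\big(\frac1p\ind_{Y>0}-\frac1{1-p}\ind_{Y<0}\big)$ is a local martingale.

\subsection{Loewner chains and bubbles}
A \emph{state} $(D;w,v,o)$ is a simply connected domain $D\subset\HH$ with three prime ends: the tip $w$, the force point $v$, and the target $o\notin\{w,v\}$. A \emph{chain} $\gamma$ is a family of states $(D_t;w_t,v_t,o_t)$ with strictly decreasing domains, considered modulo time-change. SLE$_\kappa(\rho)$ started from a state is the chain obtained from the process above by a conformal map $\HH\to D$ that sends $\infty$ to $o$. If $p=1$, we only allow states whose force point is at the tip or to its right.

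The targets of our chains are prime ends at the point $0$. Let $\tau$ be the first time that $D_t$ is not a neighborhood of $\infty$ in $\HH$, or the lifetime if there is no such time. For $t<\tau$ let
\[|\gamma|_t=\sup\{|z|:z\in\HH\sem D_t\},\qquad\text{and let}\quad |\gamma|=\sup_{t<\tau}|\gamma|_t.\]
Let $G_t:D_t\to\HH$ be the conformal map with $G_t(z)=z+O(1)$ at $\infty$ and $G_t(o_t)=0$. Put
\[Z_t=G_t(w_t),\qquad R_t=G_t(v_t),\qquad\theta_t=1-Z_t/R_t.\]
For $\sigma<\tau$, let $\gamma^\sigma$ be the image under $G_\sigma$ of the part of $\gamma$ after $\sigma$.

The hydrodynamically normalized map of a hull of radius $\varrho$ moves points by at most $3\varrho$ \cite[(3.12)]{Law}. Hence
\begin{equation}\label{dist}
|G_\sigma(z)-z|\le6|\gamma|_\sigma,\qquad \big||\gamma|_{\sigma+t}-|\gamma^\sigma|_t\big|\le6|\gamma|_\sigma,\qquad|\gamma^\sigma|\le7|\gamma|.
\end{equation}

\begin{Definition}
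A (counterclockwise) \emph{bubble} rooted at $0$ is a chain indexed by $t>0$ such that $\tau>0$, $Z$ and $R$ are positive and continuous on $(0,\tau)$, and $|\gamma|_t,Z_t,R_t\to0$ as $t\downarrow0$. An \emph{SLE$_\kappa(\rho)$ bubble measure} is a nonzero measure on bubbles with two properties.
\begin{itemize}
\item[(a)] The mass of $\{|\gamma|>y\}$ is finite for every $y>0$.
\item[(b)] (DMP) Let $\sigma$ be a positive stopping time. Given the past up to $\sigma$, on the event that the chain has not ended, its future is an SLE$_\kappa(\rho)$ started from its state at $\sigma$.
\end{itemize}
\end{Definition}

Stopping times are time-change invariant, as in \cite[Section 2.4]{Z}. The force point is part of the data because it need no longer be the rightmost point of the hull on $\R$.

Let $\overline\HH$ be the closed half plane in the Riemann sphere, with the spherical metric. Let $\Gamma(\gamma)$ be the closure of the family $\{\overline\HH\sem D_t\}_t\cup\{\overline\HH\}$ in the Hausdorff metric on compact sets. For Loewner chains, whose hulls are right-continuous, $\Gamma(\gamma)$ determines $(D_t)$ up to time-change. On chains with $|\gamma|<\infty$ we use the pseudometric
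\[d(\gamma,\gamma')=d_{\rm Hausdorff}\big(\Gamma(\gamma),\Gamma(\gamma')\big)+\big||\gamma|-|\gamma'|\big|.\]
If a conformal map moves each point of $D$ by at most $\eps$, then by Rouch\'e's theorem the complements of $D$ and of its image are within Hausdorff distance $\eps$. So (\ref{dist}) gives
\begin{equation}\label{shift}
d(\gamma,\gamma^\sigma)\le C|\gamma|_\sigma.
\end{equation}
Let $\mathcal T$ be the class of bounded $d$-Lipschitz functions that vanish on $\{|\gamma|\le y\}$ for some $y>0$.

For $w,v>0$, let $\PP_{w,v}$ be the law of SLE$_\kappa(\rho)$ started from $(\HH;w,v,0)$, and let $\PP_r=\PP_{r,r}$. To compute, we realize it as the image under $J(z)=1/(u-z)$ of the process with $W_0=u-1/w$ and $V_0=u-1/v$. Then $\tau$ is the swallowing time of $u$. With $U_t=g_t(u)$ and $A=U-W$, we have
\begin{equation}\label{coords}
G_t\circ J=\frac{g_t'(u)}{U_t-g_t},\qquad Z=\frac{g'(u)}A,\qquad R=\frac{g'(u)}{U-V},\qquad\theta=\frac YA.
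\end{equation}
For a stopping time $\sigma$, on $\{\sigma<\tau\}$ the conditional law of $\gamma^\sigma$ given the past is $\PP_{Z_\sigma,R_\sigma}$. Put $X_t=\int_0^tZ_s\,ds/A_s^2$.

\begin{Lemma}\label{geom}
Under $\PP_{w,v}$ the following hold.
\begin{itemize}
\item[(i)] $R$ is positive and continuous on $[0,\tau)$. If $w=v$, then $Z_t,R_t\le7|\gamma|_t$ for $0<t<\tau$.
\item[(ii)] $|\gamma|_t\le2\sup_{s\le t}Z_s+4X_t$ for $t<\tau$.
\item[(iii)] $D_t\subset\{|z|\le|\gamma|\}$ for $t\ge\tau$.
\end{itemize}
\end{Lemma}
\begin{proof}
(i) A real $y>W_0\vee V_0$ satisfies $g_t(y)>V_t$ until it is swallowed. This is clear when $Y_t\le0$, and while $Y>0$ both sides solve Loewner's equation and so cannot meet. Taking $y=u$ gives the first claim. If $w=v$, it also gives $Z_t,R_t<G_t(y')$ for every real $y'>|\gamma|_t$, and we apply (\ref{dist}).

(ii) By (\ref{coords}), $\partial_tG_t=\frac{2Z_t}{A_t^2}\frac{G_t}{G_t-Z_t}$. This has modulus at most $4Z_t/A_t^2$ when $|G_t|\ge2Z_t$. So a point whose modulus exceeds the stated bound has not been swallowed by time $t$.

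(iii) The connected set $\HH\cap\{|z-u|<1/|\gamma|\}$ avoids $K_t$ for all $t<\tau$. By Carath\'eodory continuity it is contained in $\HH\sem K_\tau$ or in $K_\tau$. The first is impossible because $u$ is swallowed at time $\tau$.
\end{proof}

\subsection{Hypergeometric functions}
The function $\alpha(x)$ is positive and strictly increasing on $I$. For $c\ne0$, the difference of the two sides of (\ref{root}) is a sinusoid with simple zeros at distance $1$, and it has opposite signs at the ends of $I$. Since $I$ has length at most $1$, the root $x_*$ exists and is unique. The same is clear for $c=0$. We write $\alpha=\alpha(x_*)$.

For $x\in I$ put $a=x+c+q^-$ and $e=x+q^+$, so that $\alpha(x)=\frac\kappa4ae$ and $a-e=1-\frac4\kappa$. If $p<1$, then $x_*<1$ and $x_*+c<1$. Let moreover $\kappa\le4$ and $x=x_*$. Then $a<1$ and $e<\frac4\kappa$ if $q>0$, while $a\le e<1$ if $q\le0$. Thus
\begin{equation}\label{small}
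p<1\text{ and }\kappa\le4\quad\Longrightarrow\quad\alpha<1\le h.
\end{equation}

Consider the hypergeometric equation with parameters $(a,-e;c)$:
\begin{equation}\label{ode}
\theta(1-\theta)\psi''+\big(c-(2-\tfrac4\kappa)\theta\big)\psi'+\tfrac4\kappa\alpha(x)\psi=0.
\end{equation}
Let $b=x+c+|q|$. For $s\in\{-x,x+c\}$ define
\[H_s(z)=\frac{{}_2F_1(s,b;s+b+1-c;1-z)}{{}_2F_1(s,b;s+b+1-c;1)},\qquad0\le z\le1.\]
Both functions are continuous and positive. Indeed, the denominators are positive by Gauss's formula. For $s=x+c$ all parameters are positive. For $s=-x$, Euler's transformation turns the numerator into $z^{1-c}{}_2F_1(1+|q|+x,1-c-x;1+|q|;1-z)$, which has positive parameters. Define
\[\psi_x(\theta)=\begin{cases}(1-\theta)^{q^+}H_{-x}(\theta),&0\le\theta<1,\\ (1-\theta)^{-a}H_{x+c}\big(\frac\theta{\theta-1}\big),&\theta\le0.\end{cases}\]
These are Kummer solutions of (\ref{ode}) on $(0,1)$ and on $(-\infty,0)$. Note that $\psi_x\asymp(1-\theta)^{q^+}$ on $[0,1)$ and $\psi_x\asymp(1-\theta)^{-a}$ on $(-\infty,0]$.

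\begin{Lemma}\label{expand}
As $\theta\to0^\pm$,
\begin{align*}
\psi_x(\theta)&=1-\tfrac{2\alpha(x)}{\rho+2}\,\theta+k_\pm|\theta|^{1-c}+O(\theta^2+|\theta|^{2-c}),&&c\ne0,\\
\psi_x(\theta)&=1-\tfrac{4\alpha(x)}{\kappa}\,\theta\log|\theta|+k_\pm|\theta|+O(\theta^2\log\tfrac1{|\theta|}),&&c=0.
\end{align*}
If $c\neq0$, then $pk_++(1-p)k_-$ changes sign at $x=x_*$. If $c=0$, then $k_++k_-=-\frac{4\pi}\kappa\alpha(x)\cot\pi x$.
\end{Lemma}
\begin{proof}
Let $c\ne0$. The linear term is forced by (\ref{ode}). The connection formula \cite[15.3.6]{AS} gives
\[k_+=K\frac{\Gamma(1-c-x)}{\Gamma(-x)},\qquad k_-=K\frac{\Gamma(1+x)}{\Gamma(x+c)},\qquad K=\frac{\Gamma(c-1)\Gamma(b+1-c)}{\Gamma(1-c)\Gamma(b)}.\]
So $k_-\neq0$ on $I$, and $k_+/k_-=-\sin\pi x/\sin\pi(x+c)$ by the reflection formula. Now use (\ref{root}).

Let $c=0$, and let $\Psi=\Gamma'/\Gamma$. By \cite[15.3.11]{AS},
\[H_s(z)=1+sbz\big[\log z+\Psi(s+1)+\Psi(b+1)-\Psi(1)-\Psi(2)\big]+O(z^2\log\tfrac1z).\]
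Here $xb=\frac4\kappa\alpha(x)$ and $q^++a=b$. Therefore
\[k_++k_-=-b+xb\big[\Psi(1+x)-\Psi(1-x)\big]=-\pi xb\cot\pi x.\qedhere\]
\end{proof}

\subsection{Excursions}
Let $w\neq v$, and let $\zeta$ be the first zero of $Y$. For $t<\zeta\wedge\tau$, It\^o's formula gives
\begin{align}
d\theta&=(1-\theta)\Big(\sqrt\kappa\,\frac{dB}A+\Big(\frac{\rho+2}\theta+2-\kappa\Big)\frac{dt}{A^2}\Big),\qquad dR=\frac{2Z\,dt}{AY},\label{sde1}\\
d\log Z&=-\sqrt\kappa\,\frac{dB}A-\frac{\kappa h}2\frac{dt}{A^2}-\frac{\rho\,dt}{AY}.\label{sde2}
\end{align}
So $R$ increases during positive excursions and decreases during negative ones. Also, $R^{\alpha(x)}\psi(\theta)$ is a local martingale for every solution $\psi$ of (\ref{ode}). In the clock $\int dt/A^2=-\frac12\log g'(u)$, the process $\theta$ is a regular diffusion on $(0,1)$ or $(-\infty,0)$. The endpoint $0$ is accessible, and the scale density is
\begin{equation}\label{scale}
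\mathfrak s(\theta)=|\theta|^{-c}(1-\theta)^{q-1}.
\end{equation}

\begin{Lemma}\label{exc}
Let $x\in I$ and $\Xi'=\sup_{t<\zeta\wedge\tau}(Z_t+X_t)$.
\begin{itemize}
\item[(i)] If $w<v$, then $\PP_{w,v}[\Xi'>y]\le C(v/y)^{\alpha(x)}$.
\item[(ii)] If $w>v$ and $0<\beta<1\wedge h$, then $\PP_{w,v}[\Xi'>y]\le C(w/y)^\beta$.
\item[(iii)] In both cases, $\EE_{w,v}[R_\zeta^{\alpha(x)};\zeta<\tau]=v^{\alpha(x)}\psi_x(\theta_0)$.
\end{itemize}
The constants do not depend on $w,v,y$.
\end{Lemma}
\begin{proof}
(i) Equation (\ref{ode}) has a solution that is continuous and positive on $[0,1]$. If $q\le0$, take $\psi_x$. If $q>0$, all solutions are continuous on $[0,1]$, and we add to $\psi_x$ a small multiple of a solution that equals $1$ at $1$. The maximal inequality then gives
\begin{equation}\label{supR}
\PP_{w,v}\Big[\sup_{t<\zeta\wedge\tau}R_t>y\Big]\le C(v/y)^{\alpha(x)}.
\end{equation}
Finally, $Z\le R$ and $dR=2\,dX/\theta\ge2\,dX$.

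(ii) Now $R\le Z$ and $R$ decreases. By (\ref{sde1}) and (\ref{sde2}), the drift of $Z^\beta$ is
\[-\frac{\beta\kappa}2(h-\beta)Z^\beta\frac{dt}{A^2}-\frac{\rho\beta}2Z^{\beta-1}dR,\]
and the last term is at most $-\frac{|\rho|}2d(R^\beta)$. Thus
\[N_t=Z_t^\beta+\frac{|\rho|}2R_t^\beta+\frac{\beta\kappa}2(h-\beta)\int_0^tZ_s^\beta\frac{ds}{A_s^2}\]
is a positive local supermartingale with $N_0\le Cw^\beta$. Since $X\le(\sup Z)^{1-\beta}\int Z^\beta ds/A^2$, we have $\Xi'\le C(\sup N)^{1/\beta}$. Apply the maximal inequality.

(iii) The local martingale $M=R^{\alpha(x)}\psi_x(\theta)$ is bounded if $w>v$. If $w<v$, it is dominated by an integrable variable, by (\ref{supR}) with a larger $x\in I$. It remains to show that $M_t\to0$ as $t\uparrow\tau$ on the event $\{\tau\le\zeta\}$. On this event $\tau<\infty$ and $A_t\to0$.

If $w>v$, then $U-V$ increases, so $\theta=1-(U-V)/A\to-\infty$ and $M\to0$.

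If $w<v$, then $R$ is bounded and $0<U-V<A$, so $g'(u)\to0$. The diffusion $\theta$ therefore runs for an infinite time without hitting $0$. This forces $\theta\to1$ and the integrability of $\mathfrak s$ at $1$, that is, $q>0$. Again $M\to0$.
\end{proof}

\subsection{A multiplicative random walk}
Fix a small $\delta>0$. Realize $\PP_1$ with $u=1$ and $W_0=V_0=0$, and let
\[\xi=\inf\{t:\max(|Y_t|,|V_t|,\sqrt t)=\delta\},\qquad\sigma_1=\inf\{t\ge\xi:Y_t=0\}.\]
Then $\xi<\tau$. We call the part of $\gamma$ before $\sigma_1\wedge\tau$ its first \emph{cycle}. If $\sigma_1<\tau$, put $\Lambda=R_{\sigma_1}$ and $\Xi=|\gamma|_{\sigma_1}$. Otherwise put $\Lambda=0$ and $\Xi=|\gamma|$.

Cycles under $\PP_r$ are defined by scaling, and they can be iterated. We get times $0=\sigma_0<\sigma_1<\cdots$ and i.i.d.\ copies $(\Lambda_n,\Xi_n)$ of $(\Lambda,\Xi)$. The walk $S_n=r\Lambda_1\cdots\Lambda_n$ equals $R_{\sigma_n}$ if $\sigma_n<\tau$, and $0$ otherwise. The next cycle has radius $S_n\Xi_{n+1}$ in the coordinates of $\gamma^{\sigma_n}$. Put
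\[N_\eps=\inf\{n\ge0:S_n>\eps\},\qquad R^*=\sup\{R_t:t<\tau,\ Z_t=R_t\}.\]

We use the following form of the renewal theorem \cite[Theorem VIII.2.1]{Asm}. Let a non-lattice random walk have finite positive mean, and let $\mathcal H$ be its first strict ascending ladder height. Then the overshoot over a high level converges in law to $\pi(dy)=P[\mathcal H>y]\,dy/E\mathcal H$. If the walk starts $\pi$-distributed above some level, its overshoot over each higher level has law $\pi$.

\begin{Lemma}\label{cramer}
For all small $\delta$, $\EE\Lambda^\alpha=1$. Under the law $\PP^*$ obtained by weighting each cycle by $\Lambda^\alpha$, the walk $\log S_n$ is non-lattice with finite positive mean. Moreover, for $0<r\le1$,
\begin{equation}\label{lower}
C^{-1}r^\alpha\le\PP_r[R^*>1]\le Cr^\alpha\qquad\text{and}\qquad\PP_r[|\gamma|>1]\ge C^{-1}r^\alpha.
\end{equation}
\end{Lemma}
\begin{proof}
Let $x\in I$. By Lemma \ref{exc} (iii), $\EE\Lambda^{\alpha(x)}=\EE[R_\xi^{\alpha(x)}\psi_x(\theta_\xi)]<\infty$. By (\ref{coords}), with deterministic error bounds,
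\[R_\xi=1+V_\xi+O(\delta^2),\qquad\theta_\xi=Y_\xi(1+O(\delta)).\]
By scaling, $\EE|Y_\xi|^{1-c}=m\delta^{1-c}$ for a constant $m$, which is positive because $\EE Y_\xi^2=\kappa(1+c)\EE\xi>0$. By optional stopping, the event $\{Y_\xi>0\}$ contributes the fraction $p$ of this expectation.

If $c\ne0$, then (\ref{V1}) gives $\EE V_\xi=\frac2{\rho+2}\EE Y_\xi$. So the linear terms cancel when we insert Lemma \ref{expand}, and
\[\EE\Lambda^{\alpha(x)}=1+m\delta^{1-c}\big(pk_++(1-p)k_-+o(1)\big)\qquad\text{as }\delta\to0.\]
If $c=0$, then (\ref{V2}) gives $\EE V_\xi=\frac4\kappa\EE[Y_\xi\log|Y_\xi|]+\lambda\EE|Y_\xi|$, and
\[\EE\Lambda^{\alpha(x)}=1+m\delta\,\alpha(x)\big(\lambda-\tfrac{2\pi}\kappa\cot\pi x+o(1)\big).\]
In both cases the leading coefficient changes sign at $x_*$. Hence for small $\delta$ there is $\alpha_\delta>0$ with $\EE\Lambda^{\alpha_\delta}=1$, and $\alpha_\delta\to\alpha$ as $\delta\to0$. We now show that $\alpha_\delta$ does not depend on $\delta$.

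With positive probability $Y_\xi>0$ and $\sigma_1<\tau$. Then $\log\Lambda-\log R_\xi$ is the time at which $\theta$ hits $0$ in the clock $\log R$. By (\ref{sde1}), $\theta$ is a nondegenerate diffusion in this clock, so that time has no finite atoms. Thus $\log\Lambda$ is non-lattice. The function $s\mapsto\EE[\Lambda^s;\Lambda>0]$ is strictly convex, is at most $1$ at $0$, and is finite beyond $\alpha_\delta$. So it is less than $1$ on $(0,\alpha_\delta)$, and the walk weighted by $\Lambda^{\alpha_\delta}$ has finite positive mean. By the renewal theorem,
\[r^{-\alpha_\delta}\PP_r[N_1<\infty]=\EE_r^*[S_{N_1}^{-\alpha_\delta}]\longrightarrow\int e^{-\alpha_\delta y}\pi(dy)\in(0,1)\qquad\text{as }r\to0.\]

Under $\PP_r$ we have $S_n\to0$ almost surely. Since $R$ is positive and continuous on $[0,\tau)$, the cycles exhaust $[0,\tau)$. In a cycle, $Y$ vanishes only before $\xi$ or at the end. Hence $\sup S_n\le R^*\le2\sup S_n$, and $\PP_r[R^*>1]\asymp r^{\alpha_\delta}$. But $R^*$ does not depend on $\delta$, so $\alpha_\delta=\alpha$ for all small $\delta$. The last claim follows from $R^*\le7|\gamma|$ and scaling.
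\end{proof}

From now on $\delta$ is fixed. Put $\Delta_\eps=\sum_{n<N_\eps}S_n\Xi_{n+1}$. Iterating (\ref{dist}) gives
\begin{equation}\label{Delta}
|\gamma|_{\sigma_{N_\eps}}\le6\Delta_\eps\ \text{ if }N_\eps<\infty,\qquad\quad|\gamma|\le6\Delta_\eps\ \text{ if }N_\eps=\infty.
\end{equation}

\begin{Lemma}\label{moment}
Suppose that $p=1$ or $\alpha<h$. There is $\beta>\alpha$ such that for all $r,\eps,y>0$,
\[\EE_r[\Delta_\eps^\beta]\le Cr^\alpha\eps^{\beta-\alpha},\qquad\PP_r[|\gamma|>y]\le C(r/y)^\alpha.\]
\end{Lemma}
\begin{proof}
If $p<1$, then $\alpha<1\wedge h$. This follows from (\ref{small}) for $\kappa\le4$, and from $h<1$ for $\kappa>4$. So Lemma \ref{geom} (ii) and Lemma \ref{exc} (i,ii) give $\beta>\alpha$ with $\EE\Xi^\beta<\infty$.

By scaling let $\eps=1$. For $k\ge0$ and $j\ge1$, let $n_{k,j}$ be the time of the $j$-th visit of $S$ to $(e^{-k-1},e^{-k}]$. Let $\vartheta=\EE\Lambda^{\alpha/2}<1$. Apply the maximal inequality to $S_n^\alpha$ up to the first visit, and to $S_n^{\alpha/2}$ from $j-1$ steps after it. This gives
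\[\PP_r[n_{k,j}<\infty]\le Cr^\alpha e^{k\alpha}\vartheta^j.\]
The variable $\Xi_{n_{k,j}+1}$ is independent of the past at time $n_{k,j}$. With $\beta'=\beta\vee1$, the functional $\|\cdot\|=(\EE|\cdot|^\beta)^{1/\beta'}$ is subadditive. Therefore
\[\|\Delta_1\|\le C\sum_{k,j}\big(r^\alpha e^{-k(\beta-\alpha)}\vartheta^j\big)^{1/\beta'}\le Cr^{\alpha/\beta'}.\]
Finally, $\PP_r[|\gamma|>y]\le\PP_r[N_y<\infty]+\PP_r[6\Delta_y>y]\le C(r/y)^\alpha$ by (\ref{Delta}).
\end{proof}

\section{Rooted SLE$_\kappa(\rho)$ Bubbles}\label{bubbles}
\begin{Theorem}\label{main}
In cases {\rm(P1)--(P3)}, let $\alpha=\alpha(x_*)$ be given by {\rm(\ref{alpha})} and {\rm(\ref{root})}. An SLE$_\kappa(\rho)$ bubble measure exists if and only if
\begin{equation}\label{cond}
p=1\qquad\text{or}\qquad\alpha<\tfrac8\kappa-1.
\end{equation}
This condition always holds for $\kappa\le4$. When it holds, there is a bubble measure $\mu$ with the following properties.
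\begin{itemize}
\item[(i)] There is $C_0\in(0,\infty)$ such that, for every $y>0$, $\mu(|\gamma|>y)=C_0y^{-\alpha}$ and
\[r^{-\alpha}\ind_{\{|\gamma|>y\}}\PP_r\longrightarrow\ind_{\{|\gamma|>y\}}\mu\quad\text{weakly as }r\downarrow0.\]
\item[(ii)] If $f$ is a conformal automorphism of $\HH$ fixing $0$, then $f(\mu)=f'(0)^\alpha\mu$.
\item[(iii)] Every SLE$_\kappa(\rho)$ bubble measure is a constant multiple of $\mu$.
\item[(iv)] Suppose that the chordal process is almost surely generated by a continuous curve tending to its target. Then $\mu$-almost every bubble is generated by a continuous loop from $0$ to $0$, and {\rm(i)} holds for the uniform distance between curves modulo time-change.
\end{itemize}
In {\rm(ii)} and {\rm(iii)}, the measures are compared as laws of the domains $(D_t)$ modulo time-change.
\end{Theorem}

The law from $r$ to $-r$ used in \cite{Z} is a translate of $\PP_{2r}$, so our normalization agrees with the factor $(2r)^{-\alpha}$ there. The assertion about $\kappa\le4$ is (\ref{small}). We assume (\ref{cond}) in Sections \ref{constr} and \ref{weak}.

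\subsection{The construction}\label{constr}
Let $\pi$ be the stationary overshoot law of $\log S_n$ under $\PP^*$. Put $\eps_j=2^{-j}$. Let $m_j$ be the measure on $(\eps_j,\infty)$ such that $s^\alpha m_j(ds)$ is the law of $\eps_j\exp(y)$ with $y\sim\pi$. Define the finite measures
\[\mu_j=\int\PP_s\,m_j(ds).\]
Let $T_j(\gamma)=\gamma^{\sigma_N}$ with $N=N_{\eps_j}$ if $N<\infty$, and let $T_j(\gamma)$ be a cemetery point $\dagger$ otherwise. Put $T_j(\dagger)=\dagger$. We have
\begin{equation}\label{tilt}
\PP_r[S_N\in ds,\ N<\infty]=(r/s)^\alpha\,\PP^*_r[S_N\in ds].
\end{equation}
By the stationarity of $\pi$ and the strong Markov property, $T_j(\mu_{j+1})=\mu_j$ away from $\dagger$.

Apply Kolmogorov's extension theorem, for each $i$, to the finite measures $\mu_j$, $j\ge i$, restricted to $\{N_{\eps_i}<\infty\}$. Taking the increasing limit in $i$, we get a $\sigma$-finite measure $\mathbf n$ on sequences $(\gamma^j)_{j\ge1}$ such that
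\begin{itemize}
\item $\gamma^j=T_j(\gamma^{j+1})$, and $\gamma^j\neq\dagger$ for all large $j$;
\item on $\{\gamma^j\neq\dagger\}$, $\gamma^j$ has law $\mu_j$.
\end{itemize}

For $\gamma^j\ne\dagger$, call the part of $\gamma^{j+1}$ removed by $T_j$ the $j$-th \emph{piece}. It may be empty. Let $\varrho_j$ be its radius, and let $f_j$ be the inverse of the map $G$ at its end. By (\ref{Delta}), Lemma \ref{moment} and $\int s^\alpha dm_{j+1}=1$,
\[\mathbf n(\varrho_j>y)\le C\eps_j^{\beta-\alpha}y^{-\beta}.\]
Take $y=\eps_j^{(\beta-\alpha)/(2\beta)}$. The Borel--Cantelli lemma shows that $\ell_j:=\sum_{k\ge j}\varrho_k\to0$ almost everywhere. The starting point $r_j$ of $\gamma^j$ is nonincreasing in $j$, and $\mathbf n(r_j>y)=m_j((y,\infty))\to0$ for each $y>0$. So $r_j\to0$ almost everywhere, and infinitely many pieces are nonempty.

By (\ref{dist}), $|f_k(z)-z|\le6\varrho_k$. Hence the limit
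\[F_j=\lim_{k\to\infty}f_k\circ\cdots\circ f_{j+1}\circ f_j\]
exists uniformly on $\HH$. It is conformal and satisfies $|F_j(z)-z|\le6\ell_j$ and $F_j=F_{j+1}\circ f_j$. Each finite composition tends to $0$ at $0$, and by (\ref{dist}) its image contains $\HH\cap\{|z|>6\ell_j\}$. Both properties pass to $F_j$, the second by the kernel theorem.

The chain $F_j(\gamma^j)$ is a terminal part of $F_{j+1}(\gamma^{j+1})$. Let $\gamma$ be the union of these chains, and let $t_j$ be the time at which $F_j(\gamma^j)$ starts. Then
\[G_{t_j}=F_j^{-1},\qquad\gamma^{t_j}=\gamma^j,\qquad|\gamma|_{t_j}\le6\ell_j.\]
On the $j$-th piece, $Z,R\le7\varrho_j$ by Lemma \ref{geom} (i). So $\gamma$ is a bubble. We define $\mu$ to be its law under $\mathbf n$.

By (\ref{shift}), $d(\gamma,\gamma^j)\to0$. Lemma \ref{moment} gives $\mu_j(|\gamma|>y)\le Cy^{-\alpha}$, and Fatou's lemma gives the same bound for $\mu$. This is property (a), and $\mu\ne0$ because $\mu_1\neq0$. Since $|\gamma^j|\le7|\gamma|$, dominated convergence gives
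\begin{equation}\label{muj}
\mu_j(F)\to\mu(F),\qquad F\in\mathcal T.
\end{equation}

We now check the DMP. Given the pieces with indices $k\ge j$, the chain $\gamma^j$ has law $\PP_{r_j}$. For finitely many pieces this is the strong Markov property, and the general case follows by a monotone class argument. These pieces determine $F_j$ and the past of $\gamma$ up to $t_j$. So after $t_j$, $\gamma$ is an SLE$_\kappa(\rho)$ started from its current state.

Let $\sigma$ be a positive stopping time. Enlarge the filtration so that the $t_j$ are stopping times. The strong Markov property of $\gamma^j$ gives the DMP at $\sigma$ on $\{t_j\le\sigma\}$, and these events exhaust the space as $j\to\infty$. The conditional law depends only on the state at $\sigma$, so the DMP also holds in the original filtration. Thus $\mu$ is a bubble measure.

\subsection{Weak convergence}\label{weak}
\begin{proof}[Proof of Theorem \ref{main} (i), (ii) and (iv)]
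Let $F\in\mathcal T$ vanish on $\{|\gamma|\le2y_0\}$. Let $r<\eps_j$ and $N=N_{\eps_j}$, and put $F(\dagger)=0$. We compare $F(\gamma)$ with $F(T_j\gamma)$ under $\PP_r$.

Let $0<y<y_0/6$. On $\{\Delta_{\eps_j}\le y\}$, (\ref{dist}), (\ref{shift}) and (\ref{Delta}) give
\[|F(\gamma)-F(T_j\gamma)|\le Cy\,\ind_{\{N<\infty,\ |T_j\gamma|>y_0\}}.\]
By Lemma \ref{moment}, the event on the right has probability at most $C\EE_r[S_N^\alpha;N<\infty]=Cr^\alpha$. The same lemma bounds $\PP_r[\Delta_{\eps_j}>y]$. Hence, with $C$ depending on $F$,
\[r^{-\alpha}\big|\EE_rF(\gamma)-\EE_rF(T_j\gamma)\big|\le C\big(y+\eps_j^{\beta-\alpha}y^{-\beta}\big).\]
The function $s\mapsto s^{-\alpha}\PP_s(F)$ is bounded on $[\eps_j,\infty)$, and it is continuous by scaling. So (\ref{tilt}) and the renewal theorem give
\[r^{-\alpha}\EE_rF(T_j\gamma)=\EE^*_r\big[S_N^{-\alpha}\PP_{S_N}(F)\big]\longrightarrow\mu_j(F)\qquad\text{as }r\downarrow0.\]
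Let $r\downarrow0$, then $j\to\infty$, and then $y\downarrow0$. By (\ref{muj}),
\begin{equation}\label{conv}
r^{-\alpha}\PP_r(F)\to\mu(F),\qquad F\in\mathcal T.
\end{equation}

The class $\mathcal T$ is invariant under dilations, so (\ref{conv}) implies $\mu(|\gamma|>y)=C_0y^{-\alpha}$. Here $C_0>0$ because $\mu\ne0$. In particular $\mu(|\gamma|=y)=0$, and (i) follows from (\ref{conv}) and the portmanteau theorem.

For (ii), let $F$ be a Lipschitz function of $\Gamma(\gamma)$ that vanishes near the trivial family $\{\R\cup\{\infty\},\overline\HH\}$. By Lemma \ref{geom} (iii), $\Gamma(\gamma)$ is near this family when $|\gamma|$ is small. So (\ref{conv}) applies to both $F$ and $F\circ f$. For small $r$ we have $f(\PP_r)=\PP_{f(r)}$, and therefore
\[\mu(F\circ f)=\lim_{r\downarrow0}r^{-\alpha}\PP_{f(r)}(F)=f'(0)^\alpha\mu(F).\]
Such functions determine the law of $\Gamma(\gamma)$.

For (iv), each $f_k$ extends continuously to $\HH\cup\R$, and so does the uniform limit $F_j$. Thus $F_j$ maps the curve of $\gamma^j$ to a continuous curve ending at $0$. These curves extend one another backwards, and the part added before $t_j$ lies in $\{|z|\le6\ell_j\}$. So their union is a continuous loop from $0$ to $0$.

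The loop up to time $t$ avoids $D_t$. For every large $j$, it covers $\HH\cap\partial D_t$ outside $\{|z|\le6\ell_j\}$. Hence it generates the chain. By Lemma \ref{geom} (iii), its maximal modulus is $|\gamma|$. By (\ref{dist}) and Lemma \ref{geom} (i), estimate (\ref{shift}) holds for the uniform distance. The proofs of (\ref{muj}) and (\ref{conv}) now apply without change to that distance.
\end{proof}

\begin{Corollary}\label{green}
Assume {\rm(\ref{cond})}, and start the process from $W_0=V_0=0$. Let $u>0$ have swallowing time $\tau_u$. Then
\[\lim_{\eps\downarrow0}\eps^{-\alpha}\,\PP\Big[\inf_{t<\tau_u}{\rm dist}(u,K_t)<\eps\Big]=C_0u^{-\alpha}.\]
When the process is generated by a curve, the infimum is the distance from $u$ to the curve.
\end{Corollary}
\begin{proof}
Apply $J$. The probability equals $\PP_{1/u}[|\gamma|>1/\eps]=\PP_{\eps/u}[|\gamma|>1]$. The last sentence follows from Lemma \ref{geom} (iii).
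\end{proof}

\subsection{Uniqueness}
The next lemma does not assume (\ref{cond}).

\begin{Lemma}\label{zeros}
Under any bubble measure $\mu'$, the times at which $Z_t=R_t$ accumulate at $0$ almost everywhere.
\end{Lemma}
\begin{proof}
Otherwise $\theta$ has a constant sign on some interval $(0,t_0)$. If the sign is negative, then by the DMP and (\ref{sde1}) $R$ decreases on this interval. This contradicts $R>0$ and $R_{0^+}=0$.

To exclude a positive sign, fix $x'\in I$ with $x'>x_*$, and let $\alpha'=\alpha(x')$. Let $w<v$. We use (\ref{dist}), (\ref{lower}), the inequality $(1\wedge R)^\alpha\ge R^\alpha-R^{\alpha'}$, and Lemma \ref{exc} (iii). They give
\[\PP_{w,v}[|\gamma|>\tfrac17]\ge C^{-1}\big(v^\alpha\psi_{x_*}(\theta_0)-v^{\alpha'}\psi_{x'}(\theta_0)\big).\]
Since $\psi_{x_*}\asymp\psi_{x'}$ on $[0,1)$, the right side is at least $C^{-1}v^\alpha\psi_{x'}(\theta_0)$ for small $v$, uniformly in $\theta_0$.

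Let $t_\eps$ be the first time that $R=\eps$. Let $E_\eps$ be the event that $t_\eps<\tau$ and $\theta>0$ on $(0,t_\eps]$. During an excursion, $R^{\alpha'}\psi_{x'}(\theta)$ is a supermartingale. So for small $\eps<\eps_0$, the DMP at $t_\eps$ gives
\[\int_{E_{\eps_0}}\eps_0^{\alpha'}\psi_{x'}(\theta_{t_{\eps_0}})\,d\mu'\le\int_{E_\eps}\eps^{\alpha'}\psi_{x'}(\theta_{t_\eps})\,d\mu'\le C\eps^{\alpha'-\alpha}\mu'(|\gamma|>\tfrac1{49}).\]
Letting $\eps\to0$, we get $\mu'(E_{\eps_0})=0$ for every $\eps_0>0$.
\end{proof}

Let $\varsigma_\eps$ be the first time after $Z$ hits $\eps$ at which $Z=R$. For $\iota>0$ put
\[E_{\eps,\iota}=\{\varsigma_\eps<\tau,\ R_{\varsigma_\eps}\le\iota\}.\]
By Lemma \ref{zeros}, $\varsigma_\eps\to0$ as $\eps\to0$, and almost every bubble lies in $E_{\eps,\iota}$ for all small $\eps$.

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $\mu'$ be a bubble measure. By the DMP and Lemma \ref{moment}, $|\gamma|<\infty$ almost everywhere. Let $F\in\mathcal T$. By (\ref{dist}), (\ref{shift}), dominated convergence and the DMP,
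\[\mu'(F)=\lim_{\eps\to0}\int_{E_{\eps,\iota}}F(\gamma^{\varsigma_\eps})\,d\mu'=\lim_{\eps\to0}\int_{E_{\eps,\iota}}\PP_{R_{\varsigma_\eps}}(F)\,d\mu'.\]
For $\iota\le1$, (\ref{lower}) and the DMP show that
\[M_{\eps,\iota}:=\int_{E_{\eps,\iota}}R_{\varsigma_\eps}^\alpha\,d\mu'\le C\mu'(|\gamma|>\tfrac17).\]
By (\ref{conv}), $\PP_s(F)=s^\alpha(\mu(F)+o(1))$ as $s\to0$. Take a subsequential limit of $M_{\eps,\iota}$ as $\eps\to0$, and then a subsequential limit $M$ of the result as $\iota\to0$. Then $\mu'(F)=M\mu(F)$ for every $F\in\mathcal T$, and $M$ does not depend on $F$.
\end{proof}

\subsection{Non-existence}
\begin{Lemma}\label{big}
If $p<1$ and $\alpha\ge h$, then $r^{-\alpha}\PP_r[|\gamma|\ge\frac17]\to\infty$ as $r\downarrow0$.
\end{Lemma}
\begin{proof}
By (\ref{small}), $\kappa>4$. Take $x=x_*$. The function $e\mapsto\frac\kappa4e(e+1-\frac4\kappa)$ is increasing for $e>0$, and it equals $h$ at $e=h$. Hence $e\ge h$, which is trivial if $h\le0$. Equivalently $a\ge\frac4\kappa$, that is, $\alpha\ge e$.

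Define
\[\varphi(\theta)=\psi_x(\theta)\int_\theta^0\frac{\mathfrak s(y)}{\psi_x(y)^2}\,dy,\qquad\theta\le0.\]
This solves (\ref{ode}), is positive for $\theta<0$, vanishes at $0$, and is of order $|\theta|^e$ at $-\infty$. So in a negative excursion, the local martingale $M=R^\alpha\varphi(\theta)$ is at most $CR^\alpha(1-\theta)^\alpha=CZ^\alpha$.

Start from $v<w<1$, and stop when $Z$ hits $1$ or at time $\zeta\wedge\tau$. We claim that $M\to0$ if $Z$ does not hit $1$. This is clear if $\zeta<\tau$. If $\tau\le\zeta$, then $Y$ stays away from $0$ on $[0,\tau]$ and $\int_0^\tau dt/A<\infty$. So the last term of (\ref{sde2}) has a finite integral. The clock $\int_0^\tau dt/A^2$ is infinite, since otherwise $g'(u)$ and $Z$, and hence $A$, would have positive limits. Thus $\log Z$ is unbounded, so $\liminf Z=0$. Since $M$ converges, the claim follows. Optional stopping now gives
\[\PP_{w,v}[Z\text{ hits }1\text{ before }\zeta\wedge\tau]\ge C^{-1}v^\alpha\varphi(\theta_0).\]

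If $v\le\frac12$, then $\theta\le-1$ when $Z$ hits $1$. Since $\kappa>4$, the density (\ref{scale}) is integrable at $-\infty$. So the conditional probability that $\tau\le\zeta$ is then bounded below.

Because $p<1$, the event $\{\theta_\xi<0\}$ has positive probability. We conclude that there is $s_0>0$ with the following property. With probability at least $C^{-1}s^\alpha$, a cycle started at scale $s\le s_0$ is the last cycle and $Z$ reaches $1$ during it. These events are disjoint for different cycles, and each implies $|\gamma|\ge\frac17$ by Lemma \ref{geom} (i). Hence
\[\PP_r[|\gamma|\ge\tfrac17]\ge C^{-1}\sum_n\EE_r[S_n^\alpha;S_n\le s_0]=C^{-1}r^\alpha\sum_n\PP_r^*[S_n\le s_0].\]
Each term of the last sum tends to $1$ as $r\downarrow0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Suppose that (\ref{cond}) fails and that $\mu'$ is a bubble measure. Fix $y>0$. By (\ref{lower}) and Lemma \ref{big}, there is $\omega(\iota)$, tending to $0$ with $\iota$, such that
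\[\PP_s[R^*>y]\le\omega(\iota)\,\PP_s[|\gamma|\ge\tfrac17],\qquad s\le\iota.\]
Fatou's lemma, the DMP and (\ref{dist}) give
\[\mu'(R^*>y)\le\liminf_{\eps\to0}\int_{E_{\eps,\iota}}\PP_{R_{\varsigma_\eps}}[R^*>y]\,d\mu'\le\omega(\iota)\,\mu'(|\gamma|\ge\tfrac1{49}).\]
Letting $\iota\to0$, we get $\mu'(R^*>y)=0$ for all $y>0$. But $R^*>0$ almost everywhere by Lemma \ref{zeros}. So $\mu'=0$, a contradiction.
\end{proof}

\begin{Remark}
Special values of $\alpha$ can be compared with known results, none of which was used above.

Let $\kappa\in(\frac83,4)$, $\rho=\kappa-6$, $\kappa'=16/\kappa$ and $x_*=1+\rho'/2$. Then $\alpha$ is Zhan's exponent for SLE$_{\kappa'}(\rho')$, and (\ref{root}) reads
\[\frac{1-p}p=\frac{\sin(\pi\rho'/2)}{\sin(\pi(\kappa'-6-\rho')/2)}.\]
Up to the choice of sides, this is the relation between a CLE exploration and its trunk that was obtained from Liouville quantum gravity in \cite{MSW2}. For $\kappa=4$ and $\rho=-2$, the same substitution gives the cotangent formula of \cite[Theorem 1.2]{Leh}, up to the normalization of the drift. In the one-sided light cone regime, $1-\alpha$ matches the dimension of the boundary intersection on the side of the force point; see \cite{KM}.
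\end{Remark}

\end{document}
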